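\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ai}{\operatorname{Ai}}
\newcommand{\Bi}{\operatorname{Bi}}
\newcommand{\osc}{\operatorname{osc}}

\begin{document}

\title{Exact speed and fluctuations of the broken Brownian ratchet for protein translocation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the broken Brownian ratchet, a protein diffuses through a nanopore and is kept from sliding back by molecules which bind to it at rate $\gamma$ and dissociate at rate $\delta$. Depperschmidt, Ketterer and Pfaffelhuber showed that the translocated length in this model (Model~I) grows at least and at most linearly, and they computed the speed of an approximation (Model~II). We solve Model~I for all rates and under an arbitrary constant force. We prove a law of large numbers, a functional central limit theorem and a large deviation principle. The speed, the variance and the rate function are expressed through the bounded solution of one quadratic difference equation. We also prove the conjectured uniqueness for the boundary value problem of Model~II, and show that the speed of Model~I always lies strictly between $90\%$ and $100\%$ of the speed of Model~II.
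\end{abstract}

\section{Introduction}

A protein which is destined for a mitochondrion or for the endoplasmic reticulum has to be threaded through a narrow pore in a membrane. On the far side it meets chaperones of the Hsp70 family, which attach to it and are too large to enter the pore \citep{NB02,Rap07}. Thermal motion alone can then drive the transport, because steps into the organelle are free while steps out of it are blocked. Experimental support for this \emph{ratcheting mechanism} was given by \citet{Mat99}. The attachment is temporary, so a blocked position may become free again.

\medskip

The mathematical study of the mechanism goes back to \citet{SPO92} and \citet{POO93}. Exact results are available mainly in two limiting regimes. In the first, binding and unbinding are much faster than diffusion, and the protein feels an averaged force; see for instance \citet{AM04}. In the second, binding is irreversible. Here \citet{DCA07} found the speed of a lattice model, and \citet{KM10} calculated the diffusion constant and the generating function of all cumulants. For the continuous model with point-like molecules, \citet{DP10} proved a law of large numbers and a central limit theorem, and \citet{DG13} extended both to negative drift. With irreversible binding, only the molecule nearest to the pore matters.

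At a finite dissociation rate, every bound molecule may become the nearest one at some later time. \citet{US18} and \citet{XZ19} deal with this by keeping track of only a few sites next to the pore. The work closest to the present paper is \citet{DKP13}, cited below as DKP; we refer to its arXiv version. For the process which retains all molecules, called Model~I, DKP prove that the translocated length $X_t$ satisfies
\[
0<c\le\liminf_{t\to\infty}X_t/t\le\limsup_{t\to\infty}X_t/t\le C<\infty .
\]
The existence and the value of the limit are left open. They obtain a speed for Model~II, in which the molecules behind the nearest one are resampled from equilibrium, and they observe in simulations that the two models move almost equally fast.

\medskip

The aim of this paper is to analyse Model~I without approximation. Theorem~\ref{T1} gives its speed and its Gaussian fluctuations. Theorem~\ref{T2} gives the law of the translocated length, through a double Laplace transform, and its large deviations. Both results allow a constant force of either sign. Theorem~\ref{T3} solves the boundary value problem of Model~II and bounds the error of this approximation uniformly in the rates.

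We first write $X_t$ as the value of an optimisation problem, which extends Skorokhod's reflection formula to many temporary barriers. We then reverse time, as is done for queues since \citet{Loy62}. On a lattice, the reversed process renews itself at each new maximum, and a first-step analysis leads to an equation linking Laplace transforms at $\lambda$ and $\lambda+\delta$. An equation with a shift of this kind was derived by \citet[Lemma~1.5]{HM10} for lifetimes in a model of microtubule growth.

\section{The model}

We keep the assumptions of DKP, except that a force may act on the protein:
\begin{enumerate}
\renewcommand{\labelenumi}{(\roman{enumi})}
\item The protein is infinitely long and diffuses with constant drift $b\in\R$.
\item Point-like molecules bind to its translocated part at rate $\gamma>0$ per unit length.
\item Each bound molecule dissociates at rate $\delta>0$.
\item Bound molecules cannot enter the pore.
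\end{enumerate}
DKP consider $b=0$. Throughout, we write
\[
\rho:=\gamma/\delta,\qquad \beta:=\rho+2b .
\]
Thus $\rho$ is the equilibrium density of bound molecules.

\begin{definition}[Broken Brownian ratchet, Model I]\label{D:I}
Let $B_t=W_t+bt$, where $W$ is a standard Brownian motion. Let $\Pi$ be a Poisson process on $(0,\infty)^3$ with intensity $\gamma\delta e^{-\delta z}\,d\tau\,dx\,dz$, and let $z_0$ be exponential with rate $\delta$, all three independent. For $x_0\ge0$ put $\Pi^*:=\Pi\cup\{(0,x_0,z_0)\}$. The ratchet started in $x_0$ is given by
\[
X_t=x_0+B_t+L_t,\qquad
R_t=\sup\{X_\tau-x:(\tau,x,z)\in\Pi^*,\ \tau\le t\le\tau+z\},
\]
where $L$ is continuous and nondecreasing with $L_0=0$, where $X_t\ge R_t$ for all $t$, and where $L$ increases only at times with $X_t=R_t$. The \emph{bare} ratchet $X^\circ$ is defined in the same way with $x_0=0$ and with $\Pi$ in place of $\Pi^*$.
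\end{definition}

\begin{remark}[Interpretation]
The point $(\tau,x,z)$ is a molecule which binds at time $\tau$ at distance $x$ from the pore and stays for a time $z$. Existence and uniqueness of $L$ are shown in Lemma~\ref{L:var}.

DKP record the binding position $r=X_\tau-x$ instead of $x$, and retain those points of a Poisson process which have $r\le X_\tau$. For $b=0$ this yields the same law. Indeed, by Tanaka's formula their process has the form $x_0+B+L$ with a Brownian motion $B$. In the coordinates $(\tau,X_\tau-r,z)$, the retained points have the deterministic compensator $\gamma\delta e^{-\delta z}\,d\tau\,dx\,dz$. Hence they form a Poisson process independent of $B$ \citep[Theorems II.6.2 and II.6.3]{IW89}.
\end{remark}

All results on Model~I are expressed by the following function.

\begin{proposition}[The function $g$]\label{P:g}
There is exactly one function $g:(0,\infty)\to[0,\infty)$ which is bounded on $[a,\infty)$ for every $a>0$ and satisfies
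\begin{equation}\label{eq:g}
\lambda g(\lambda)^2+\beta g(\lambda)=2+\rho\,g(\lambda+\delta),\qquad\lambda>0 .
\end{equation}
It is the increasing limit
\begin{equation}\label{eq:nest}
g(\lambda)=\lim_{n\to\infty}H_\lambda\circ H_{\lambda+\delta}\circ\dots\circ H_{\lambda+n\delta}(0),\qquad
H_\lambda(y):=\frac{\sqrt{\beta^2+4\lambda(2+\rho y)}-\beta}{2\lambda}.
\end{equation}
Moreover, $g$ is positive and completely monotone, and $\varphi(\lambda):=\lambda g(\lambda)$ is a Bernstein function.
\end{proposition}

\begin{theorem}[Speed and fluctuations, Model I]\label{T1}
Let $\gamma,\delta>0$, $b\in\R$ and $x_0\ge0$. Then, almost surely,
\[
\lim_{t\to\infty}\frac{X_t}{t}=v:=\frac{\rho+2b}{2+\rho\,g(\delta)},
\]
and $\E[X_t]=vt+O(1)$. As $n\to\infty$,
\[
\Big(\frac{X_{nt}-vnt}{\sqrt n}\Big)_{t\ge0}\Longrightarrow(\sigma W_t)_{t\ge0},\qquad
\sigma^2:=\frac{2-2\rho\,g'(\delta)\,v^2}{2+\rho\,g(\delta)}>0,
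\]
in the topology of locally uniform convergence. The same holds for $X^\circ$.
\end{theorem}

For the next result set
\[
\Psi(\lambda):=\lambda\big(2+\rho\,g(\lambda+\delta)\big),\qquad\lambda>-\delta .
\]
Lemma~\ref{L:cont} continues $\Psi$ analytically to an open interval on which $\Psi'\ge2$ and on which it takes every value in $[-\beta^2/4,\infty)$. We may therefore define an analytic function $\Lambda:\R\to\R$ by
\begin{equation}\label{eq:Lambda}
\Psi(\Lambda(\theta))=\theta(\theta+\beta).
\end{equation}
By \eqref{eq:g}, $\varphi=\sqrt{\beta^2/4+\Psi}-\beta/2$ on $(0,\infty)$. We use this formula to extend $\varphi$ to $(\lambda_*,\infty)$, where $\lambda_*:=\Psi^{-1}(-\beta^2/4)\le0$.

\begin{theorem}[Exact law and large deviations, Model I]\label{T2}
For all $\theta\in\R$ and $\lambda>\Lambda(\theta)$,
\begin{equation}\label{eq:law}
\int_0^\infty e^{-\lambda t}\,\E\big[e^{\theta X^\circ_t}\big]\,dt
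=\frac{2}{\varphi(\lambda)-\theta}\sum_{n=0}^\infty\rho^n\prod_{j=0}^n\frac1{\theta+\beta+\varphi(\lambda+j\delta)} .
\end{equation}
For all $x_0\ge0$ and $\theta\in\R$ we have $t^{-1}\log\E[e^{\theta X_t}]\to\Lambda(\theta)$ as $t\to\infty$. The family $X_t/t$ satisfies the large deviation principle with speed $t$ and good rate function $I(y)=\sup_\theta(\theta y-\Lambda(\theta))$, and
\[
I(-y)=I(y)+\beta y,\qquad y\in\R .
\]
\end{theorem}

\begin{remark}[Interpretation]
The speed has the sign of $\rho+2b$. So the protein stalls exactly at the drift $b=-\rho/2$, whether the molecules are exchanged quickly or slowly. The identity for $I$ is a symmetry of Gallavotti--Cohen type \citep[cf.][]{LS99}. For $b=0$, which is the case studied by DKP,
\begin{equation}\label{eq:v0}
\frac1v=\frac{2\delta}{\gamma}+g(\delta).
\end{equation}
\end{remark}

We turn to Model~II, for which $b=0$. Here $\widetilde X$ is a Brownian motion reflected at a boundary $\widetilde R$. At rate $\gamma(\widetilde X-\widetilde R)$ the boundary jumps to a uniform point of $[\widetilde R,\widetilde X]$, and at rate $\delta$ it jumps down by an exponential amount with rate $\rho$. DKP prove that almost surely $\widetilde X_t/t\to\widetilde v=-A'(0)/(2A(0))$, where $(A,Q)$ is a solution on $[0,\infty)$ of
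\begin{equation}\label{eq:bvp}
\begin{gathered}
A''(z)=2\gamma zA(z)-2\delta Q(z),\qquad Q'(z)=-A'(z)-\rho Q(z),\\
A(0)=\tfrac12,\qquad Q(0)=0,\qquad \lim_{z\to\infty}A(z)=0 .
\end{gathered}
\end{equation}
On numerical grounds they conjecture that the solution is unique. With the Airy function $\Ai$, put
\[
h(\lambda):=-\frac{2\Ai(\kappa\lambda)}{(2\gamma)^{1/3}\Ai'(\kappa\lambda)},\qquad
\kappa:=\frac{2^{1/3}}{\gamma^{2/3}},\qquad\lambda\ge0 .
\]

\begin{theorem}[Speed of Model II and comparison with Model I]\label{T3}
Let $b=0$ and $\gamma,\delta>0$. Then \eqref{eq:bvp} has exactly one solution, and
\[
\frac1{\widetilde v}=\frac{2\delta}{\gamma}+h(\delta),\qquad\qquad
\frac9{10}\,\widetilde v<v<\widetilde v .
\]
\end{theorem}

\begin{remark}[Numerical values, and small and large $\delta$]\label{R:num}
Let $b=0$.
\begin{enumerate}
\item Model~II is faster for every $\delta$. The simulations of DKP show the opposite order for large $\delta$, which they attribute to their simulation scheme. We do not claim that $9/10$ is optimal. For $\gamma=1/2$, the formulas give these rounded values, which are not used in the proofs:
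\[
\begin{array}{c|cccc}
\delta&1/8&1/4&1/2&1\\\hline
v&0.342&0.317&0.265&0.187\\
\widetilde v&0.352&0.327&0.270&0.188
\end{array}
\]
\item Since $g$ decreases, \eqref{eq:g} gives $g(\delta)\le\sqrt{2/\delta}$. Hence $v\sim\gamma/(2\delta)$ as $\delta\to\infty$.
\item We have $0<g(\delta)-h(\delta)\le\delta/\gamma$ by \eqref{eq:d1} below. As $\delta\to0$, therefore,
\[
v\to\frac1{h(0)}=\frac{\Gamma(2/3)}{\Gamma(1/3)}\Big(\frac{3\gamma}4\Big)^{1/3},
\]
the speed found by \citet{DP10}. Equation \eqref{eq:g} gives $g(0+)=2/\rho+g(\delta)$, and then convexity gives $(2-\delta g(\delta)^2)/\gamma\le-g'(\delta)\le2/\gamma$. It follows that $\sigma^2\to3(\Gamma(2/3)/\Gamma(1/3))^3\approx0.387$. This is the constant obtained by \citet{KM10} for slow irreversible binding.
\end{enumerate}
\end{remark}

\section{Proofs: Model I}

Section~\ref{S:var} represents $X_t$ as the value of an optimisation problem, and Section~\ref{S:diff} solves \eqref{eq:g}. The central computation is in Section~\ref{S:rev}, where we obtain \eqref{eq:law} for imaginary $\theta$. After the analytic continuation in Section~\ref{S:cont}, we prove Theorem~\ref{T2} in Section~\ref{S:T2} and Theorem~\ref{T1} in Section~\ref{S:T1}. Constants $C$ may change from line to line.

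\subsection{A variational formula}\label{S:var}

Let $w$ be a c\`adl\`ag path and $P$ a set of points $(\tau,x,z)$. A \emph{chain} in $[s,t]$ consists of $m\ge0$ points $(\tau_i,x_i,z_i)\in P$ and times $u_i\le\tau_i+z_i$ such that
\[
s\le\tau_1<u_1\le\tau_2<u_2\le\dots\le\tau_m<u_m\le t .
\]
We call the intervals $[\tau_i,u_i]$ its \emph{links}, and set
\[
\ell_{s,t}(w,P):=\sup_{\text{chains in }[s,t]}\ \sum_{i=1}^m\big(w(\tau_i)-w(u_i)-x_i\big).
\]
Points whose coordinate $x$ exceeds the oscillation $\osc_{[s,t]}w$ can be ignored. For $P=\Pi$ or $P=\Pi^*$, only finitely many points with $\tau\le t$ remain.

\begin{lemma}[Variational formula]\label{L:var}
Almost surely, there is exactly one $L$ as in Definition~\ref{D:I}, and $L_t=\ell_{0,t}(B,\Pi^*)$. For the bare ratchet the same holds with $\Pi$ in place of $\Pi^*$.
\end{lemma}

\begin{proof}
To construct $L$ on $[0,T]$, use only the finitely many molecules with $\tau\le T$ and $x\le\osc_{[0,T]}B$. Between their binding and dissociation times the boundary is constant or absent, and Skorokhod reflection defines $L$. The other molecules are never reached, because $X_u-X_\tau\ge B_u-B_\tau>-x$ for $\tau\le u\le T$.

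Now let $L$ be any solution. For $\tau\le u\le\tau+z$, the constraint $X_u\ge X_\tau-x$ reads
\[
L_u-L_\tau\ge B_\tau-B_u-x .
\]
Summing along a chain gives $L_t\ge\ell_{0,t}$.

Conversely, suppose that $L_t>0$, and let $u$ be the first time with $L_u=L_t$. Then there are times $s_n<u$ with $s_n\uparrow u$ and $X_{s_n}=R_{s_n}$. Molecules with $x>1+\osc_{[0,t]}B$ stay at distance more than $1$ from $X$. So one of the finitely many others attains $R_{s_n}$ for infinitely many $n$. By continuity, this molecule satisfies $\tau<u\le\tau+z$ and $X_u=X_\tau-x$, that is,
\[
L_t=L_\tau+B_\tau-B_u-x .
\]
Repeat the argument with $\tau$ in place of $t$. Each step uses a new molecule from a finite set, so we arrive at a time $\tau$ with $L_\tau=0$. This produces a chain of value $L_t$.
\end{proof}

Put
\[
L_{s,t}:=\ell_{s,t}(B,\Pi),\qquad X_{s,t}:=B_t-B_s+L_{s,t},\qquad m_z:=\max_{0\le u\le z}(-B_u).
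\]
Then $X^\circ_t=X_{0,t}$. The variable $X_{s,t}$ has the law of $X^\circ_{t-s}$, and the variables belonging to non-overlapping intervals are independent. Given $B$, the number $N$ of points with $\tau\le t$ and $x\le\osc_{[0,t]}B$ is Poisson with mean $\gamma t\osc_{[0,t]}B$. As $L_{0,t}\le N\osc_{[0,t]}B$, all moments of $L_{0,t}$ are finite.

\begin{lemma}[Approximate additivity]\label{L:add}
There are random variables $D_s$ with $\sup_s\E[D_s^4]<\infty$ such that
\begin{equation}\label{eq:add}
0\le X_{r,t}-X_{r,s}-X_{s,t}\le D_s,\qquad r\le s\le t .
\end{equation}
Moreover,
\begin{equation}\label{eq:init}
X^\circ_t\le X_t-x_0\le\sup_{0\le u\le z_0\wedge t}X_{u,t}\le X^\circ_t+m_{z_0}.
\end{equation}
\end{lemma}

\begin{proof}
Chains in $[r,s]$ and $[s,t]$ can be concatenated, which gives the lower bound in \eqref{eq:add}. A chain in $[r,t]$ has at most one link with $\tau<s<u$. Deleting it lowers the value by at most
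\[
D_s:=\sup\Big\{\Big(\max_{\tau\le u\le\tau+z}(B_\tau-B_u)-x\Big)^+:(\tau,x,z)\in\Pi,\ \tau\le s\le\tau+z\Big\},
\]
where the empty supremum is $0$. Bounding the supremum of the fourth powers by their sum, we get
\[
\E[D_s^4]\le\tfrac15\int_0^\infty\gamma\delta e^{-\delta z}\,z\,\E[m_z^5]\,dz<\infty .
\]
The first inequality in \eqref{eq:init} holds because $\Pi\subset\Pi^*$. A chain which uses $(0,x_0,z_0)$ starts with a link $[0,u]$, where $u\le z_0\wedge t$, and has value at most $-B_u+L_{u,t}$. This gives the second inequality. The third follows from $L_{u,t}\le L_{0,t}$.
\end{proof}

\subsection{The difference equation}\label{S:diff}

\begin{lemma}[Existence and uniqueness]\label{L:uniq}
Fix $\lambda>0$ and let $\lambda_n=\lambda+n\delta$. There is exactly one bounded nonnegative sequence with $\lambda_ng_n^2+\beta g_n=2+\rho g_{n+1}$ for all $n\ge0$. It is given by $g_n=g(\lambda_n)$, with $g$ defined by \eqref{eq:nest}. This function $g$ is bounded on $[\lambda,\infty)$. Moreover, $\lambda_ng_n+\beta$ is positive and tends to infinity.
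\end{lemma}

\begin{proof}
The recursion says that $g_n=H_{\lambda_n}(g_{n+1})$, and the maps $H_\lambda$ are increasing. Choose $C>0$ with $\lambda C^2+2bC\ge2$. Then $H_{\lambda'}(C)\le C$ for all $\lambda'\ge\lambda$. So on $[\lambda,\infty)$ the iterates in \eqref{eq:nest} increase to a limit which is at most $C$ and solves \eqref{eq:g}.

Every nonnegative solution satisfies $\lambda_ng_n(\lambda_ng_n+\beta)\ge2\lambda_n$, which gives the last assertion. Two solutions $(g_n)$ and $(\bar g_n)$ satisfy
\[
\big(\lambda_n(g_n+\bar g_n)+\beta\big)(g_n-\bar g_n)=\rho\,(g_{n+1}-\bar g_{n+1}).
\]
The first factor is positive and tends to infinity. If both solutions are bounded, iteration shows that they coincide.
\end{proof}

This proves Proposition~\ref{P:g}, except for complete monotonicity and the Bernstein property. These will come from the lattice approximation.

\subsection{Time reversal on a lattice}\label{S:rev}

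Set
\begin{equation}\label{eq:k}
k(\lambda,\theta):=2\sum_{n=0}^\infty\rho^n\prod_{j=0}^n\frac1{\theta+\beta+\varphi(\lambda+j\delta)},\qquad
F(\lambda,\theta):=\frac{k(\lambda,\theta)}{\varphi(\lambda)-\theta}.
\end{equation}
Thus $F$ is the right-hand side of \eqref{eq:law}.

\begin{proposition}[Characteristic function]\label{P:cf}
For $\lambda>0$ and $\theta\in i\R$,
\[
\int_0^\infty e^{-\lambda t}\,\E\big[e^{\theta X_t^\circ}\big]\,dt=F(\lambda,\theta).
\]
Furthermore, $g$ is completely monotone and $\varphi$ is a Bernstein function.
\end{proposition}

\begin{proof}
\textbf{Step 1: Discretisation.} For small $\eps>0$, let $B^\eps$ be a continuous-time random walk, independent of $\Pi$, which jumps by $+\eps$ and $-\eps$ at the rates
\[
r_+=\frac1{2\eps^2}+\frac b\eps,\qquad r_-=\frac1{2\eps^2}.
\]
Let $\Pi^\eps$ arise from $\Pi$ by rounding each $x$ down to $\eps\mathbb N_0$, and put $X^\eps_t:=B^\eps_t+\ell_{0,t}(B^\eps,\Pi^\eps)$.

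By Donsker's theorem and Skorokhod's representation, we may assume that $\eta_\eps:=\sup_{[0,t]}|B^\eps-B|\to0$ almost surely along any given sequence $\eps\to0$. For small $\eps$, only the points with $\tau\le t$ and $x\le1+\osc_{[0,t]}B$ matter. If there are $N$ of them, then
\[
|\ell_{0,t}(B^\eps,\Pi^\eps)-L_{0,t}|\le N(2\eta_\eps+\eps).
\]
Hence $X_t^\eps$ converges in law to $X_t^\circ$.

\medskip\noindent
\textbf{Step 2: The reversed process.} Fix $t$, and let $(U_s)_{0\le s\le t}$ be the right-continuous version of
\[
s\mapsto B^\eps_t-B^\eps_{t-s}+\ell_{t-s,t}(B^\eps,\Pi^\eps).
\]
Almost surely, $B^\eps$ does not jump at $t$ or at any of the times $\tau$ and $\tau+z$. We have $U_0=0$ and $U_t=X_t^\eps$. The reversed walk $B^\eps_t-B^\eps_{t-s}$ has the law of $B^\eps$, and $U$ follows its jumps.

The only other jumps of $U$ occur at times $s=t-\tau$ with $(\tau,x,z)\in\Pi^\eps$. A chain in $[\tau,t]$ either ignores this point or starts with a link $[\tau,u]$. Therefore
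\[
\ell_{\tau,t}=\max\Big\{\ell_{\tau+,t},\ \sup_{\tau<u\le(\tau+z)\wedge t}\big(B^\eps_\tau-B^\eps_u-x+\ell_{u,t}\big)\Big\}.
\]
Adding $B^\eps_t-B^\eps_\tau$ turns this into
\begin{equation}\label{eq:U}
U_s=\max\Big\{U_{s-},\ \max_{(s-z)^+\le r<s}U_r-x\Big\}.
\end{equation}
In reversed time, the points with a given value $x\in\eps\mathbb N_0$ arrive at rate $\gamma\eps$ and carry independent exponential marks $z$ with rate $\delta$. This description does not involve $t$. We may thus let $U$ run for all $s\ge0$, and $U_t$ has the law of $X_t^\eps$ for every $t$.

Consider a level $y\in\eps\mathbb Z$ with $y>U_{s-}$. If $U$ has never been at or above $y$, then \eqref{eq:U} cannot send it to $y$. Otherwise, let $a$ be the time which has passed since its last step from $y$ to $y-\eps$. If $z>a$, exactly one value of $x$ sends $U$ to $y$, and if $z<a$, none does. Hence \eqref{eq:U} produces a jump to $y$ at rate $\gamma\eps e^{-\delta a}$.

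Equivalently, each step from $y$ to $y-\eps$ starts an independent \emph{timer} $\zeta$ for the level $y$, with
\begin{equation}\label{eq:zeta}
\P(\zeta>a)=\exp\big(-\rho\eps(1-e^{-\delta a})\big)=\sum_{j=0}^\infty\pi_je^{-j\delta a},\qquad
\pi_j:=e^{-\rho\eps}\frac{(\rho\eps)^j}{j!}.
\end{equation}
The timer is discarded as soon as $U\ge y$. If it rings earlier, $U$ jumps to $y$.

\medskip\noindent
\textbf{Step 3: First-step analysis.} Let $T\le\infty$ be the first time at which $U>0$. The jumps \eqref{eq:U} never exceed the running maximum. On $\{T<\infty\}$, therefore, $U_T=\eps$ and no timer is running, so $U$ starts afresh from $\eps$. Define
\[
k_\eps(\lambda,\theta):=\frac1\eps\,\E\int_0^Te^{-\lambda s+\theta U_s}\,ds,\qquad g_\eps(\lambda):=k_\eps(\lambda,0).
\]
Then $\E[e^{-\lambda T}]=1-\eps\lambda g_\eps(\lambda)$, and the renewal at $T$ gives
\begin{equation}\label{eq:renew}
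\int_0^\infty e^{-\lambda t}\,\E\big[e^{\theta X_t^\eps}\big]\,dt
=\frac{\eps k_\eps(\lambda,\theta)}{1-(1-\eps\lambda g_\eps(\lambda))e^{\theta\eps}} .
\end{equation}

Write $(\mathcal Sf)(\lambda):=\sum_j\pi_jf(\lambda+j\delta)$. For a timer $\zeta$ independent of $U$, \eqref{eq:zeta} yields
\[
\E\int_0^{T\wedge\zeta}e^{-\lambda s+\theta U_s}\,ds=\eps\,\mathcal Sk_\eps,\qquad
\E\big[e^{-\lambda(T\wedge\zeta)}\big]=1-\eps\lambda\,\mathcal Sg_\eps .
\]
The first jump of $U$ occurs at rate $r_++r_-$. If it goes up, it occurs at time $T$. If it goes down, a timer $\zeta$ is started for the level $0$. Then $U+\eps$ evolves as an independent copy of $U$, until this copy reaches $\eps$ or the timer rings. In either case $U$ is back at $0$, with no timer running. Consequently,
\[
(\lambda+r_++r_-)\,\eps k_\eps
=1+r_-\Big(e^{-\theta\eps}\eps\,\mathcal Sk_\eps+(1-\eps\lambda\,\mathcal Sg_\eps)\,\eps k_\eps\Big).
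\]
Inserting the rates, we obtain
\begin{equation}\label{eq:first}
\big(2\eps\lambda+\eps^{-1}+2b+\lambda\,\mathcal Sg_\eps\big)k_\eps=2+\eps^{-1}e^{-\theta\eps}\,\mathcal Sk_\eps .
\end{equation}

\medskip\noindent
\textbf{Step 4: Passage to the limit.} Since $g_\eps$ decreases, $e^{-\rho\eps}g_\eps\le\mathcal Sg_\eps\le g_\eps$. Equation \eqref{eq:first} with $\theta=0$ then gives
\[
\lambda e^{-\rho\eps}g_\eps(\lambda)^2+2b\,g_\eps(\lambda)\le2 .
\]
Hence $|k_\eps(\lambda',\theta)|\le g_\eps(\lambda)\le C$ for all $\lambda'\ge\lambda$ and all small $\eps$, where $C$ depends on $\lambda$. It follows that
\[
\mathcal Sk_\eps(\lambda,\theta)=k_\eps(\lambda,\theta)+\rho\eps\big(k_\eps(\lambda+\delta,\theta)-k_\eps(\lambda,\theta)\big)+O(\eps^2),
\]
and \eqref{eq:first} becomes
\begin{equation}\label{eq:limit}
\big(\theta+\beta+\lambda g_\eps(\lambda)\big)k_\eps(\lambda,\theta)=2+\rho\,k_\eps(\lambda+\delta,\theta)+O(\eps).
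\end{equation}

Take $\theta=0$. Every subsequential limit of $(g_\eps(\lambda+n\delta))_{n\ge0}$ is a bounded nonnegative solution of the recursion in Lemma~\ref{L:uniq}. So $g_\eps\to g$ pointwise. For general $\theta\in i\R$, every subsequential limit of $(k_\eps(\lambda+n\delta,\theta))_{n\ge0}$ is a bounded solution of
\[
\big(\theta+\beta+\varphi(\lambda+n\delta)\big)k_n=2+\rho k_{n+1}.
\]
The real part of the coefficient is positive and tends to infinity. Iteration therefore gives $k_0=k(\lambda,\theta)$, and so $k_\eps\to k$. The right-hand side of \eqref{eq:renew} now tends to $F(\lambda,\theta)$. The left-hand side converges by Step~1 and dominated convergence.

Finally, $g_\eps(\lambda)=\eps^{-1}\int_0^\infty e^{-\lambda s}\P(T>s)\,ds$ is completely monotone, and $\lambda g_\eps(\lambda)=\eps^{-1}(1-\E[e^{-\lambda T}])$ is a Bernstein function. Both classes are closed under pointwise limits \citep[Chapters 1 and 3]{SSV12}.
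\end{proof}

\subsection{Analytic continuation}\label{S:cont}

\begin{lemma}[Continuation of $\Psi$]\label{L:cont}
The function $\Psi$ extends analytically to an open interval $J\supset(-\delta,\infty)$ on which $\Psi'\ge2$ and which contains a point $\lambda_*\le0$ with $\Psi(\lambda_*)=-\beta^2/4$. If $\beta\le0$, then $\lambda_*>-\delta$.
\end{lemma}

\begin{proof}
We have $\Psi(0)=0$ and
\begin{equation}\label{eq:Psi}
\Psi(\lambda)=2\lambda+\rho\,\varphi(\lambda+\delta)-\gamma\,g(\lambda+\delta).
\end{equation}
Since $\varphi$ increases and $g$ decreases, $\Psi'\ge2$ on $(-\delta,\infty)$. If $\beta=0$, take $\lambda_*=0$. If $\beta<0$, then $\varphi>-\beta$ on $(0,\infty)$ by Lemma~\ref{L:uniq}. So $g(0+)=\infty$ and $\Psi(\lambda)\to-\infty$ as $\lambda\downarrow-\delta$, and we may take $J=(-\delta,\infty)$.

Let $\beta>0$. Suppose that $g$ has been extended to $(-m\delta,\infty)$ as a positive, nonincreasing, analytic function such that $\lambda g(\lambda)$ is nondecreasing and
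\begin{equation}\label{eq:ext}
g(\lambda)=\frac{2+\rho\,g(\lambda+\delta)}{\beta/2+\sqrt{\beta^2/4+\Psi(\lambda)}} .
\end{equation}
This is the case for $m=0$. Then $\Psi$ is defined on $J_m:=(-(m+1)\delta,\infty)$, and $\Psi'\ge2$ there by \eqref{eq:Psi}. If $\Psi$ takes the value $-\beta^2/4$ on $J_m$, put $J=J_m$. Otherwise \eqref{eq:ext} extends $g$ to $J_m$. The extension is positive, nonincreasing and analytic, and $\lambda g(\lambda)=\sqrt{\beta^2/4+\Psi(\lambda)}-\beta/2$ is nondecreasing. The procedure stops after finitely many steps, because $\Psi(\lambda)\le2\lambda$ for $\lambda\le0$.
\end{proof}

\begin{lemma}[The pole of $F$]\label{L:pole}
There is a positive real-analytic function $G$ on the set $\{(\lambda,\theta)\in\R^2:\lambda\in J,\ \lambda>\Lambda(\theta)-\delta\}$ such that
\[
F(\lambda,\theta)=\frac{G(\lambda,\theta)}{\lambda-\Lambda(\theta)}\qquad\text{for }\lambda>\Lambda(\theta).
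\]
\end{lemma}

\begin{proof}
By \eqref{eq:Lambda} and the formula for $\varphi$, every $\mu>\Lambda(\theta)$ satisfies $\varphi(\mu)+\beta/2>|\theta+\beta/2|$. In other words,
\begin{equation}\label{eq:strip}
-\beta-\varphi(\mu)<\theta<\varphi(\mu).
\end{equation}
So for $\lambda>\Lambda(\theta)-\delta$, all factors in the series for $k(\lambda+\delta,\theta)$ are positive and analytic. As a Bernstein function, $\varphi$ is holomorphic in the right half-plane, where $\operatorname{Re}\varphi(\mu)\ge\varphi(\operatorname{Re}\mu)$. Since $\varphi(\mu)\to\infty$ as $\mu\to\infty$, the series converges uniformly in a complex neighbourhood of each such $(\lambda,\theta)$. Thus $k(\lambda+\delta,\theta)$ is positive and analytic.

From \eqref{eq:k} and $\varphi^2+\beta\varphi=\Psi$ we get
\[
F(\lambda,\theta)=\frac{2+\rho\,k(\lambda+\delta,\theta)}{(\varphi(\lambda)-\theta)(\theta+\beta+\varphi(\lambda))}
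=\frac{2+\rho\,k(\lambda+\delta,\theta)}{\Psi(\lambda)-\Psi(\Lambda(\theta))}.
\]
The difference quotient of $\Psi$ is analytic and at least $2$, which completes the proof.
\end{proof}

\subsection{Proof of Theorem~\ref{T2}}\label{S:T2}

Fix $\theta\in\R$ and put $M_\theta(t):=\E[e^{\theta X_t^\circ}]$.

\medskip\noindent
\textbf{Step 1: Formula \eqref{eq:law} for large $\lambda$.} Let $\lambda>\max(0,\Lambda(\theta))$. By Proposition~\ref{P:cf}, $\xi\mapsto\lambda F(\lambda,i\xi)$ is the characteristic function of $X^\circ$ at an independent exponential time with rate $\lambda$. The function $F(\lambda,\cdot)$ is holomorphic in the strip of complex numbers with real part between $-\beta-\varphi(\lambda)$ and $\varphi(\lambda)$. This strip contains the imaginary axis, and it contains $\theta$ by \eqref{eq:strip}. A characteristic function which extends holomorphically to such a strip is given there by the absolutely convergent moment generating function \citep[Theorem 7.1.1]{Luk70}. Hence \eqref{eq:law} holds for these $\lambda$.

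\medskip\noindent
\textbf{Step 2: The growth rate for the bare ratchet.} Let $\theta>0$. Then \eqref{eq:add} gives $M_\theta(s+t)\ge M_\theta(s)M_\theta(t)$. Also $M_\theta(t)\ge\E[e^{\theta B_t}]$, and $M_\theta(t)<\infty$ for almost all $t$ by Step~1. So $\log M_\theta$ is superadditive and locally bounded. For $\theta<0$, $\log M_\theta$ is subadditive and $M_\theta(t)\le\E[e^{\theta B_t}]$. In both cases $t^{-1}\log M_\theta(t)$ converges in $[-\infty,\infty]$ by Fekete's lemma. The limit is the abscissa of convergence $\alpha$ of the Laplace transform of $M_\theta$.

By Step~1, $\alpha<\infty$. By analyticity, the transform equals $F(\lambda,\theta)$ for all $\lambda>\max(\alpha,\Lambda(\theta))$. Lemma~\ref{L:pole} shows that $F(\lambda,\theta)\to\infty$ as $\lambda\downarrow\Lambda(\theta)$, so $\alpha\ge\Lambda(\theta)$. By Landau's theorem, a finite abscissa of convergence of the Laplace transform of a nonnegative function is a singular point of the transform \citep[Chapter II, Theorem 5b]{Wid41}. As $F(\cdot,\theta)$ is analytic on $(\Lambda(\theta),\infty)$, we conclude that $\alpha=\Lambda(\theta)$. This proves \eqref{eq:law} in the stated range, and
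\begin{equation}\label{eq:growth}
\lim_{t\to\infty}t^{-1}\log M_\theta(t)=\Lambda(\theta),\qquad\qquad M_\theta(t)\le e^{t\Lambda(\theta)}\quad\text{for }\theta>0 .
\end{equation}
The case $\theta=0$ is immediate: $M_0=1$, $\Lambda(0)=0$, and the same identity of analytic functions applies.

\medskip\noindent
\textbf{Step 3: The initial molecule.} By \eqref{eq:init}, $\E[e^{\theta(X_t-x_0)}]$ is at least $M_\theta(t)$ for $\theta>0$ and at most $M_\theta(t)$ for $\theta<0$. For the opposite bounds fix $p>1$.

Let $\theta>0$. For $j\le u\le j+1$ we have $X_{u,t}\le X_{j,t}+\max_{j\le s\le j+1}(B_j-B_s)$. So \eqref{eq:init}, H\"older's inequality and \eqref{eq:growth} give
\[
\E\big[e^{\theta(X_t-x_0)}\big]\le C\sum_{0\le j\le t}\P(z_0\ge j)\,M_{p\theta}(t-j)^{1/p}
\le C\sum_{0\le j\le t}e^{-\delta j}e^{(t-j)\Lambda(p\theta)/p}.
\]
If $\beta>0$, then $\Lambda(p\theta)>0$. If $\beta\le0$, then $\Lambda(p\theta)\ge\lambda_*>-\delta$. In both cases the sum is at most $Ce^{t\Lambda(p\theta)/p}$.

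Let $\theta<0$. Then \eqref{eq:init} and H\"older's inequality give
\[
\E\big[e^{\theta(X_t-x_0)}\big]\ge\P(z_0\le1)\,\E\big[e^{\theta(X_t^\circ+m_1)}\big]\ge C^{-1}M_{\theta/p}(t)^p .
\]
Letting $t\to\infty$ and then $p\downarrow1$, we obtain $t^{-1}\log\E[e^{\theta X_t}]\to\Lambda(\theta)$ for both signs of $\theta$.

Since $\Lambda$ is finite and differentiable on $\R$, the G\"artner--Ellis theorem \citep[Theorem 2.3.6]{DZ98} yields the large deviation principle. By \eqref{eq:Lambda}, $\Lambda(\theta)=\Lambda(-\beta-\theta)$, and the symmetry of $I$ follows. \qed

\subsection{Proof of Theorem~\ref{T1}}\label{S:T1}

By \eqref{eq:init}, it suffices to consider $X^\circ$. We have $\Psi'(0)=2+\rho g(\delta)$ and $\Psi''(0)=2\rho g'(\delta)$. Differentiating \eqref{eq:Lambda} twice at $\theta=0$ gives
\[
\Lambda'(0)=v,\qquad\Lambda''(0)=\sigma^2 .
\]
Note that $\sigma^2>0$, because $g'\le0$.

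\medskip\noindent
\textbf{Step 1: Moments and the law of large numbers.} By Jensen's inequality, $\theta\,\E[X_t^\circ]\le\log M_\theta(t)$. Divide by $t$, use \eqref{eq:growth}, and let $\theta\to0$ from both sides. This gives $\E[X_t^\circ]/t\to v$. By \eqref{eq:add}, $0\le\E[X^\circ_{2t}]-2\E[X_t^\circ]\le C$. Summing this over the times $2^jt$ with weights $2^{-j-1}$ shows that $|\E[X_t^\circ]-vt|\le C$.

For $t\ge1$, bisect $[0,t]$ repeatedly, until after $m$ rounds the pieces have length in $[1,2)$. Then $X_t^\circ$ is the sum of the $2^m$ variables $X_{r,s}$ of these pieces and of one defect $X_{r,u}-X_{r,s}-X_{s,u}$ for each bisected interval $[r,u]$ with midpoint $s$. The $2^j$ defects of generation $j$ are independent, and they are uniformly bounded in $L^4$ by Lemma~\ref{L:add}. Their centred sum thus has $L^4$-norm at most $C2^{j/2}$. The centred sum over the final pieces has norm at most $C2^{m/2}$. Summing over the generations gives $\|X_t^\circ-vt\|_4\le C\sqrt t$. By \eqref{eq:add} again,
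\begin{equation}\label{eq:L4}
\|X_t^\circ-X_s^\circ-v(t-s)\|_4\le C\sqrt{t-s},\qquad t-s\ge1 .
\end{equation}
Moreover,
\begin{equation}\label{eq:osc}
\sup_{j\le s\le j+1}|X_s^\circ-X_j^\circ|\le\osc_{[j,j+1]}B+L_{j,j+1}+D_j,
\end{equation}
and the right-hand side is bounded in $L^4$ uniformly in $j$. The Borel--Cantelli lemma now gives $X_t^\circ/t\to v$ almost surely.

\medskip\noindent
\textbf{Step 2: Limit points are Brownian motions.} Let $Y^n_t:=(X^\circ_{nt}-vnt)/\sqrt n$. By \eqref{eq:L4} and Kolmogorov's criterion, the linear interpolations of $Y^n$ between the times $j/n$ are tight. By \eqref{eq:osc}, the interpolation error tends to $0$ in probability, locally uniformly. So $(Y^n)$ is tight.

By \eqref{eq:add}, $Y^n_t-Y^n_s$ differs from $(X_{ns,nt}-vn(t-s))/\sqrt n$ by at most $D_{ns}/\sqrt n$. Hence every limit point is a continuous process with stationary independent increments. By the $L^4$ bound, it is centred and the second moments converge. It is therefore a Brownian motion with some variance $\bar\sigma^2\ge0$, and $\E[(Y_t^n)^2]\to\bar\sigma^2t$ along the subsequence. Since $\E[(Y^n_t)^2]\le C(1+t)$, it remains to show that
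\begin{equation}\label{eq:goal}
\int_0^\infty e^{-t}\,\E\big[(Y_t^n)^2\big]\,dt\to\sigma^2 .
\end{equation}

\medskip\noindent
\textbf{Step 3: The variance.} For $\lambda>0$ and small $|\theta|$, \eqref{eq:law} and Lemma~\ref{L:pole} give
\[
\int_0^\infty e^{-\lambda t}\,\E\big[e^{\theta(X_t^\circ-vt)}\big]\,dt
=\frac{G(\lambda+v\theta,\theta)}{\lambda-(\Lambda(\theta)-v\theta)} .
\]
Here $G$ is analytic near $(0,0)$, and taking $\theta=0$ shows that $G(\lambda,0)=1$. Also $\Lambda(\theta)-v\theta=\sigma^2\theta^2/2+O(\theta^3)$. Differentiating twice at $\theta=0$, we obtain
\[
\int_0^\infty e^{-\lambda t}\,\E\big[(X_t^\circ-vt)^2\big]\,dt=\frac{\sigma^2}{\lambda^2}+O\Big(\frac1\lambda\Big),\qquad\lambda\downarrow0 .
\]
With $\lambda=1/n$ this is \eqref{eq:goal}. \qed

\section{Proofs: Model II}

In this section $b=0$, so that $\beta=\rho$. We solve \eqref{eq:bvp} in Section~\ref{S:bvp}. In Section~\ref{S:T3} we compare the speeds, using that \eqref{eq:g} is the Euler scheme with step $\delta$ for a Riccati equation satisfied by $h$.

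\subsection{The boundary value problem}\label{S:bvp}

\begin{proposition}[Uniqueness and explicit solution]\label{P:bvp}
Let $a(z):=\Ai\big((2\gamma)^{1/3}(z+1/\rho)\big)$. The problem \eqref{eq:bvp} has exactly one solution. It is given by
\[
A(z)=\frac12e^{-\rho z}+K\int_0^ze^{-\rho(z-y)}a(y)\,dy,\qquad K:=\frac{\rho^2}{2(\rho a(0)-a'(0))},
\]
and $Q=(2\gamma zA-A'')/(2\delta)$. Moreover, $-2A(0)/A'(0)=2/\rho+h(\delta)$.
\end{proposition}

\begin{proof}
The first equation in \eqref{eq:bvp} determines $Q$ from $A$. Put $P:=A'+\rho A$. Since $\delta\rho=\gamma$,
\[
2\delta\,(Q'+A'+\rho Q)=(2\gamma z+2\delta)P-P'' .
\]
The second equation is thus equivalent to $P''=(2\gamma z+2\delta)P$. Its solutions are the linear combinations of $a$ and of $\Bi\big((2\gamma)^{1/3}(z+1/\rho)\big)$. Given $A(0)=1/2$, we have
\[
A(z)=\tfrac12e^{-\rho z}+\int_0^ze^{-\rho(z-y)}P(y)\,dy .
\]
If the coefficient of $\Bi$ is nonzero, then $P$ and $A$ tend to $\pm\infty$. If it is zero, both tend to $0$. So the condition at infinity holds exactly when $P=Ka$ for a constant $K$.

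The condition $Q(0)=0$ means $A''(0)=0$, that is,
\[
Ka'(0)=\rho A'(0)=\rho\big(Ka(0)-\rho/2\big).
\]
Since $a(0)>0>a'(0)$, this has exactly one solution $K$, the one stated. Then $A'(0)=Ka'(0)/\rho$, and
\[
-\frac{2A(0)}{A'(0)}=\frac2\rho-\frac{2a(0)}{a'(0)}=\frac2\rho+h(\delta). \qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{T3}}\label{S:T3}

Uniqueness and the formula for $\widetilde v$ follow from Proposition~\ref{P:bvp} and the result of DKP quoted before \eqref{eq:bvp}. By \eqref{eq:v0},
\[
\frac{\widetilde v}{v}-1=\widetilde v\,\big(g(\delta)-h(\delta)\big).
\]
We have to show that this number lies in $(0,1/9)$.

\medskip\noindent
\textbf{Step 1: Properties of $h$.} The Airy equation gives
\begin{equation}\label{eq:ric}
\gamma h'(\lambda)=\lambda h(\lambda)^2-2 .
\end{equation}
Consider reflected Brownian motion on $[0,\infty)$, killed at rate $\gamma y+\lambda$ in position $y$. Its Green function with respect to the speed measure is computed in DKP, Section~4.2, and its value at $(0,0)$ is $h(\lambda)/2$. Hence
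\[
h(\lambda)=\int_0^\infty e^{-\lambda t}\,\nu(dt),\qquad \nu(dt):=2p(t;0,0)\,dt,
\]
where $p$ is the transition density for $\lambda=0$. In particular, $h$ is positive, decreasing and strictly convex.

\medskip\noindent
\textbf{Step 2: The sign of the difference.} For $n\ge1$ put
\begin{gather*}
d_n:=g(n\delta)-h(n\delta),\qquad
c_n:=1+\frac{n\delta}{\rho}\big(g(n\delta)+h(n\delta)\big),\\
e_n:=h((n+1)\delta)-h(n\delta)-\delta h'(n\delta)>0 .
\end{gather*}
Comparing \eqref{eq:g} and \eqref{eq:ric} at $\lambda=n\delta$ gives $c_nd_n=d_{n+1}+e_n$. The sequence $(d_n)$ is bounded, and $c_n\to\infty$ by Lemma~\ref{L:uniq}. Therefore
\[
d_1=\sum_{n=1}^\infty\frac{e_n}{c_1\cdots c_n}>0,
\]
which proves $v<\widetilde v$.

\medskip\noindent
\textbf{Step 3: The size of the difference.} Let $u:=\delta h(\delta)^2/2$. By \eqref{eq:ric},
\[
-h'(\delta)=\frac{2(1-u)}\gamma,\qquad
h''(\delta)=\frac{h(\delta)^2+2\delta h(\delta)h'(\delta)}{\gamma}\le\frac{2u}{\gamma\delta}.
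\]
We use the inequality $x/(1-e^{-x})\le1+x/2+x^2/12$ with $x=\delta t$. It gives
\[
\sum_{n=1}^\infty e_n=\int_0^\infty e^{-\delta t}\Big(\frac{\delta t}{1-e^{-\delta t}}-1\Big)\nu(dt)
\le-\frac\delta2h'(\delta)+\frac{\delta^2}{12}h''(\delta)\le\frac{1-5u/6}{\rho}.
\]
By Step~2, $c_1\ge1+2\delta h(\delta)/\rho$, and all $c_n$ exceed $1$. Hence
\begin{equation}\label{eq:d1}
d_1\le\frac{1-5u/6}{\rho\,(1+2\delta h(\delta)/\rho)}\le\frac1\rho .
\end{equation}

Suppose first that $u\ge1/3$. By \eqref{eq:d1} and the Cauchy--Schwarz inequality,
\[
\widetilde v\,d_1\le\frac{1-5u/6}{2\,(1+\rho h(\delta)/2)(1+2\delta h(\delta)/\rho)}
\le\frac{1-5u/6}{2(1+\sqrt{2u})^2}
\le\frac{13}{36\,(1+\sqrt{2/3})^2}<\frac19 .
\]

Now suppose that $u<1/3$. Fix $\gamma$ and put $y:=2\delta/(\gamma h(0))$. Convexity and $h'(0)=-2/\gamma$ give $h(\delta)\ge h(0)(1-y)$. Thus $1/\widetilde v\ge h(0)$, and \eqref{eq:d1} yields $\widetilde v\,d_1\le y/2$. It remains to see that $y<2/9$. We have
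\[
\frac{\gamma h(0)^3}4=\Big(\frac{\Ai(0)}{|\Ai'(0)|}\Big)^3=2.58\ldots>\frac52 .
\]
At the value of $\delta$ for which $y=2/9$, therefore,
\[
u\ge\frac{\gamma h(0)^3}{4}\,y(1-y)^2>\frac52\cdot\frac{98}{729}>\frac13 .
\]
Since $u=1+\gamma h'(\delta)/2$ increases with $\delta$, the assumption $u<1/3$ forces $y<2/9$. \qed

\end{document}
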